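\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\Raise}{\mathsf{raise}}
\newcommand{\Test}{\mathsf{test}}
\newcommand{\Done}{\mathsf{done}}
\newcommand{\Yes}{\mathsf{yes}}
\newcommand{\No}{\mathsf{no}}
\newcommand{\step}[1]{\xrightarrow{#1}}

\title{Trains, Flags, and Complexity:\\
A Short Proof of PSPACE-Completeness and Universality\\
for Input/Output Gadgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ani, Demaine, Hendrickson, and Lynch proved that zero-player motion planning is
PSPACE-complete for every unbounded output-disjoint deterministic 2-state
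input/output gadget with multiple nontrivial inputs, and that each such gadget
simulates all deterministic input/output gadgets. We give a short,
self-contained proof of both statements. At most four copies of the gadget form
a ``flag'', a bit that can be raised when it is low and that is lowered by
reading it. A table of flags simulates any deterministic input/output gadget,
and hardness follows because a tape cell of a Turing machine is such a gadget.
The proof needs no chain of simulations among special gadgets and no reduction
from quantified formulas.
\end{abstract}

\section{Introduction}\label{sec:intro}

A single train runs through a network of switches, each of which holds one bit.
The bit may steer the train, and the passing train may change the bit. Will the
train ever reach a given station? If each switch has one entrance and alternates
between two exits, this is the problem ARRIVAL, which lies in
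NP~$\cap$~coNP~\cite{Arrival}. Ani, Demaine, Hendrickson, and Lynch~\cite{ADHL}
showed that a second entrance makes a large difference: for an entire infinite
family of one-bit switches, the question is PSPACE-complete.

In this paper, we give a simpler proof of their theorem. The idea is to ask very
little of the given switch. We build from it only a bit that is erased by being
read and is never set twice in a row. Such a bit is easy to make, and it can
store a return address. Return addresses then let the train use the same piece
of track for many different purposes.

\subsection{Motion Planning through Gadgets}

We work in the framework of \cite{DGLR,DHL}. A \defn{gadget} has finitely many
\defn{states} and \defn{locations}, and a set of \defn{transitions}
$(q,a)\to(q',b)$. Such a transition lets an agent that finds the gadget in state
$q$ pass from location $a$ to location $b$, leaving the gadget in state $q'$. A
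\defn{system} is a collection of gadgets with initial states, together with a
\defn{connection graph} on their locations. The agent moves freely within each
component of this graph. \defn{One-player motion planning} asks whether the agent
can get from a given start location to a given goal location.

\subsection{Input/Output Gadgets and Zero-Player Motion Planning}

The definitions here and in Section~\ref{sec:classify} are those of \cite{ADHL}.
In a \defn{deterministic input/output} gadget, each location is either an
\defn{input} or an \defn{output}, all transitions go from inputs to outputs, and
each pair of a state and an input has exactly one transition. The gadget is
\defn{output-disjoint} if different inputs never lead to the same output.

A system is \defn{branchless} if no component of its connection graph has two
inputs. We describe such a system by \defn{wiring} each output to at most one
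input. Several outputs may share a destination, and an output with no
destination is a dead-end. The agent then has no choices to make.
\defn{Zero-player motion planning} is motion planning restricted to branchless
systems.

\subsection{Classifying Output-Disjoint Deterministic 2-State Gadgets}
\label{sec:classify}

Throughout, $G$ is an output-disjoint deterministic input/output gadget with
states $0$ and $1$. An input is a \defn{switch} if its output depends on the
state. There are three kinds: an \defn{ordinary switch} preserves the state, a
\defn{set switch} always leaves the same state behind, and a \defn{toggle switch}
flips the state. An input is \defn{nontrivial} if it is a switch or can change
the state, and $G$ is \defn{multi-input} if it has at least two nontrivial
inputs.

The gadget $G$ is \defn{trivial} if it has no switch or never changes state.
Otherwise it is \defn{unbounded} if both changes $0\to1$ and $1\to0$ occur among
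its transitions, and \defn{bounded} if only one does.

\begin{lemma}\label{lem:inputs}
If $G$ is nontrivial and multi-input, then it has a switch $r$ and an input
$w\ne r$ that can change the state.
\end{lemma}

\begin{proof}
If $G$ has an ordinary switch, let it be $r$, and let $w$ be any input that can
change the state. Otherwise every nontrivial input can change the state, so any
switch and any other nontrivial input will do.
\end{proof}

\subsection{Our Results: Complexity}

Our main goal is a new proof of the following result
\cite[Corollary~2.8]{ADHL}.

\begin{theorem}\label{thm:main}
If $G$ is unbounded and multi-input, then zero-player motion planning with $G$
is PSPACE-complete.
\end{theorem}

This theorem is the substantial part of the classification in
Table~\ref{tab:results}. For completeness we also prove the other entries. They
already have short proofs in \cite{ADHL}, which we mostly follow and do not claim
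to improve. We do not revisit the results of that paper on single-input gadgets,
two-player games, or video games.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
 & Trivial & Bounded, multi-input & Unbounded, multi-input\\ \hline
Zero players (\S\ref{sec:0p}) & in L & P-complete & PSPACE-complete\\
One player (\S\ref{sec:1p}) & NL-complete & NP-complete & PSPACE-complete
\end{tabular}
\caption{The classification from \cite{ADHL}, for gadgets $G$ with at least one
input.}
\label{tab:results}
\end{table}

\subsection{Our Results: Simulation}

Let $H$ be a deterministic input/output gadget. We say that $G$ \defn{simulates}
$H$ if there is a branchless system of copies of $G$, with an \defn{entrance} for
each input of $H$ and an \defn{exit} for each output, that answers every sequence
of entrances with the same sequence of exits as $H$ does. The initial states of
the copies may depend on the initial state of $H$. We deduce
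Theorem~\ref{thm:main} from the universality theorem
\cite[Corollary~2.10]{ADHL}, which we prove directly.

\begin{theorem}\label{thm:universal}
If $G$ is unbounded and multi-input, then $G$ simulates every deterministic
input/output gadget.
\end{theorem}

In particular, $G$ simulates the switch/set-up line/set-down line, the central
gadget of \cite{ADHL}.

The original proof first reduces the family to six gadgets. It relates these by
four edge duplicators and six further wiring diagrams, and in the worst case it
passes through seven successive simulations to reach the central gadget. It then
proves hardness with quantifier gadgets and a formula evaluator, and proves
universality by separate constructions. Our proof has three independent wirings,
with one, two, and four copies of $G$ (Lemma~\ref{lem:flag}), and one general
construction (Lemma~\ref{lem:table}) that serves for both theorems.

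Several ingredients come from earlier work. Our flag is the set-up
switch/set-down line of \cite{ADHL}, with its states renamed and one transition
left unspecified. Our return flags extend the idea behind their edge
duplicators. Partly specified gadgets are used for reversible systems
in~\cite{DHHL}. The synthesis of arbitrary finite automata from particular small
modules goes back to work on asynchronous circuits~\cite{Keller,BP}. Morita's
survey~\cite{Morita} describes a reversible counterpart of
Theorem~\ref{thm:universal}; it uses an array indexed by states and inputs, and
treats tape cells as automata, as we do. Chalcraft and Greene~\cite{CG} built a
Turing machine cell by cell from railway track, using subroutines. In the
one-player model, doors are universal~\cite{Doors}, and \cite{Gizmos} develops a
formal theory of simulation that leaves the zero-player model aside. We use none
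of these results. Our contribution is the choice of the flag, its direct
construction from every gadget in the family, and a table construction that
works with so weak a component.

\section{Zero Players}\label{sec:0p}

Section~\ref{sec:bounded} deals with trivial and bounded gadgets.
Section~\ref{sec:unbounded}, which does not depend on it, proves
Theorems~\ref{thm:main} and~\ref{thm:universal}. We begin with the standard upper
bound.

\begin{lemma}\label{lem:pspace}
Zero- and one-player motion planning are in PSPACE.
\end{lemma}

\begin{proof}
Store the states of the gadgets and the location of the agent, and guess the
moves one at a time. This takes polynomial space, and
NPSPACE${}={}$PSPACE~\cite{Savitch}.
\end{proof}

\paragraph{Notation.}
For nontrivial multi-input $G$, fix $r$ as in Lemma~\ref{lem:inputs}. If $A$ is a
copy of $G$, then $A.x$ denotes its input $x$, and $A_0$ and $A_1$ denote the
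outputs reached by entering $A.r$ in states $0$ and $1$. For each input $x\ne r$,
we join the (one or two) outputs of $x$ and regard $x$ as a \defn{line}. Thus
$A.x\to B.y$ means that all outputs of $A.x$ are wired to $B.y$. Because $G$ is
output-disjoint, $A_0$, $A_1$, and the different lines of $A$ can all be wired
independently.

\subsection{Trivial and Bounded Gadgets}\label{sec:bounded}

In a system of trivial gadgets, each input always leads to the same output. The
components of the connection graph can be found in logarithmic
space~\cite{Reingold}. Zero-player motion planning then amounts to following a
path in a directed graph of out-degree at most one, so it is in L.

\begin{theorem}\label{thm:bounded}
If $G$ is bounded and multi-input, then zero-player motion planning with $G$ is
P-complete.
\end{theorem}

\begin{proof}
A system of $n$ copies of $G$ undergoes at most $n$ state changes. A shortest
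walk to the goal does not repeat an input while the states stay the same, so it
has length $O(n^2)$. It suffices to follow the agent for that long.

For hardness, we reduce from evaluating a topologically sorted circuit of
two-input \textsc{nor} gates, which is P-complete~\cite{GHR}. Take $w$ from
Lemma~\ref{lem:inputs}, and name the states so that $w$ changes $0$ to $1$. Use
one copy of $G$ for each edge of the circuit, including its output edge. Copies
on edges leaving true inputs start in state $1$, and all others start in
state~$0$. The agent visits the gates in order. At a gate with incoming edges $X$
and $Y$, it enters $X.r$. Wire $X_0$ to $Y.r$, wire $X_1$ and $Y_1$ to the next
gate, and wire $Y_0$ through the lines $w$ of all outgoing edges and then to the
next gate. Each copy is read at most once, and by then it holds the value of its
edge. After the last gate, the agent enters $Z.r$, where $Z$ is the output edge.
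The goal is~$Z_1$.
\end{proof}

\subsection{Unbounded Gadgets}\label{sec:unbounded}

\subsubsection{Flags}

\begin{definition}
A \defn{flag} has states low and high, inputs $\Raise$ and $\Test$, outputs
$\Done$, $\Yes$, and $\No$, and three transitions:
\[
(\mathrm{low},\Raise)\to(\mathrm{high},\Done),\qquad
(\mathrm{high},\Test)\to(\mathrm{low},\Yes),\qquad
(\mathrm{low},\Test)\to(\mathrm{low},\No).
\]
A branchless system \defn{implements} a flag if it can be initialized to
represent either state, and then behaves according to these transitions as long
as the agent never raises a high flag.
\end{definition}

Raises and successful tests necessarily alternate. They may therefore share a
piece of track, because one more bit can tell them apart afterward. This is the
role of $B$ in the second construction below, and of $D$ in the third.

\begin{lemma}\label{lem:flag}
If $G$ is unbounded and multi-input, then a system of at most four copies of $G$
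implements a flag.
\end{lemma}

\begin{proof}
There is one construction for each kind of switch that $r$ can be.

\paragraph{Set switch.}
Name the states so that $r$ sets the state to $0$. Because $G$ is unbounded, some
input $u$ changes $0$ to $1$, and $u\ne r$. One copy $A$ is already a flag, with
low${}=0$ and high${}=1$:
\[
\Raise\to A.u\to\Done,\qquad \Test\to A.r,\qquad A_0\to\No,\qquad A_1\to\Yes.
\]

\paragraph{Ordinary switch.}
Some input $u$ changes $0$ to $1$, and some input $d$ changes $1$ to $0$. Neither
is $r$. Take two copies $A,B$, with low${}=00$ and high${}=11$, and wire
\begin{gather*}
\Raise\to A.u\to B.u\to B.r,\qquad A_1\to A.d\to B.d\to B.r,\\
\Test\to A.r,\qquad A_0\to\No,\qquad B_1\to\Done,\qquad B_0\to\Yes.
\end{gather*}
If $u=d$, the two paths in the first row merge at $A.u$, so the wiring is still
consistent. Raising turns $00$ into $11$ and leaves by $B_1$. Testing $11$ turns
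it into $00$ and leaves by $B_0$. Testing $00$ changes nothing and leaves
by~$A_0$.

\paragraph{Toggle switch.}
Take $w$ from Lemma~\ref{lem:inputs}, and name the states so that $w$ changes $0$
to $1$. Take four copies $A,B,C,D$, with low${}=1110$ and high${}=1011$, and wire
them as in Figure~\ref{fig:ring}:
\begin{gather*}
A_1\to B.r,\qquad B_1\to C.r,\qquad C_1\to A.r,\qquad
\Test\to A.r,\qquad \Raise\to C.r,\\
A_0\to B.w\to C.w\to\No,\qquad B_0,C_0\to A.w\to D.r,\qquad
D_0\to\Done,\qquad D_1\to\Yes.
\end{gather*}
The switches of $A,B,C$ form a ring, which the agent follows until it meets
a~$0$. In a low flag, it makes one full lap and leaves the ring where it entered.
In a high flag, it leaves early, at $B$. Here are the three runs in full, with
each step labeled by the switch output or line that it uses:
\begin{align*}
\Raise:\quad&1110\step{C_1}1100\step{A_1}0100\step{B_1}0000\step{C_0}0010
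  \step{A.w}1010\step{D_0}1011 &&\Done,\\
\Test:\quad&1011\step{A_1}0011\step{B_0}0111\step{A.w}1111\step{D_1}1110
  &&\Yes,\\
\Test:\quad&1110\step{A_1}0110\step{B_1}0010\step{C_1}0000\step{A_0}1000
  \step{B.w}1100\step{C.w}1110 &&\No.
\end{align*}
A line $w$ is only ever entered in state $0$, so its effect on state $1$ does not
matter.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  sw/.style={draw,circle,inner sep=2pt},
  ln/.style={draw,rectangle,inner sep=4pt},
  lb/.style={font=\footnotesize}]
\node[sw] (A) at (0,0) {$A.r$};
\node[sw] (B) at (2,1) {$B.r$};
\node[sw] (C) at (2,-1) {$C.r$};
\node[sw] (D) at (5.7,0) {$D.r$};
\node[ln] (Aw) at (4,0) {$A.w$};
\node[ln] (Bw) at (-1.8,0) {$B.w$};
\node[ln] (Cw) at (-3.4,0) {$C.w$};
\node (no) at (-4.8,0) {$\No$};
\node (te) at (0,1.3) {$\Test$};
\node (ra) at (0.2,-1.3) {$\Raise$};
\node (do) at (7.5,-0.8) {$\Done$};
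\node (ye) at (7.5,0.8) {$\Yes$};
\draw[->] (te) -- (A);
\draw[->] (ra) -- (C);
\draw[->] (A) -- node[lb,above] {1} (B);
\draw[->] (B) -- node[lb,right] {1} (C);
\draw[->] (C) -- node[lb,above] {1} (A);
\draw[->] (A) -- node[lb,above] {0} (Bw);
\draw[->] (Bw) -- (Cw);
\draw[->] (Cw) -- (no);
\draw[->] (B) -- node[lb,above] {0} (Aw);
\draw[->] (C) -- node[lb,below] {0} (Aw);
\draw[->] (Aw) -- (D);
\draw[->] (D) -- node[lb,below] {0} (do);
\draw[->] (D) -- node[lb,above] {1} (ye);
\end{tikzpicture}
\caption{The flag when $r$ is a toggle switch. Circles are switches and boxes are
lines. Nodes with the same capital letter share a state.}
\label{fig:ring}
\end{figure}

\subsubsection{Universality of the Flag}

\begin{lemma}\label{lem:table}
Every deterministic input/output gadget $H$ is simulated by a branchless system
of flags in which the agent never raises a high flag.
\end{lemma}

\begin{proof}
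Take a \defn{table flag} $F_{q,a}$ for each state $q$ and input $a$ of $H$. We
encode state $q$ by making the flags of row $q$ high and all other flags low. An
agent entering at $a$ will search column $a$ for its high flag. This identifies
the transition $(q,a)\to(q',b)$ and lowers $F_{q,a}$. The agent must then perform
the following list of \defn{calls}, the \defn{route} of the transition:
\[
\text{test $F_{q,c}$ for each input $c\ne a$;}\qquad
\text{then raise $F_{q',c}$ for each input $c$.}
\]
The outcome of each call is known in advance: a test \defn{expects} the output
$\Yes$ of its table flag, and a raise expects the output $\Done$. To bring the
agent back from that output, we give every call of every route its own
\defn{return flag}.

A \defn{scan} of a list of flags begins at the $\Test$ of the first flag, wires
the $\No$ of each flag to the $\Test$ of the next, and ends at the $\No$ of the
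last. (A scan of the empty list is a bare wire.) An agent entering a scan lowers
the first high flag and leaves by its $\Yes$, or reaches the end if all the flags
are low. The wiring is as follows.
\begin{enumerate}
\item Entrance $a$ begins a scan of column $a$.
\item Each output $\Yes$ or $\Done$ of a table flag leads to a scan of the return
flags of the calls that expect this output. The end of the scan following
$F_{q,a}.\Yes$ leads to the first call in the route of the transition from
$(q,a)$. All other scans end in dead-ends.
\item A call with return flag $R$ begins at $R.\Raise$. The output $R.\Done$
leads to the table-flag input named by the call. The output $R.\Yes$ leads to the
next call of the route or, after the last call, to the exit $b$ of the
transition.\footnote{If no transition of $H$ uses the output $b$, let exit $b$ be
an output of an extra, unconnected flag.}
\end{enumerate}
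Every table flag and return flag lies in exactly one scan. Hence every output has
at most one destination, and the system is branchless.

Suppose that a call begins while all return flags are low, and that its table
flag is high if the call is a test and low if it is a raise. The agent raises the
return flag $R$, performs the operation on the table flag, and emerges at the
expected output. In the scan that follows, $R$ is the only high flag. So the
agent lowers $R$ and continues along its route, and all return flags are low
again.

Now let the agent enter at $a$ while the system encodes $q$, and let
$(q,a)\to(q',b)$ be the transition of $H$. The column scan lowers $F_{q,a}$ and
sends the agent to $F_{q,a}.\Yes$. All return flags are low, so the agent passes
through the next scan and starts the route of this transition. By the previous
paragraph, the test calls lower the rest of row $q$. The whole table is then low,
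so the raise calls are legal, even if $q'=q$, and they raise row $q'$. The agent
leaves at $b$, and the system encodes~$q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Replace each flag in Lemma~\ref{lem:table} with the system from
Lemma~\ref{lem:flag}.
\end{proof}

\subsubsection{PSPACE-Hardness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Containment is Lemma~\ref{lem:pspace}. For hardness, fix a language in PSPACE. It
is decided by a deterministic one-tape Turing machine $M$ whose head starts on
cell $1$ in a nonhalting control state $s_0$, moves at every step, and stays
within cells $1,\dots,p(n)$ on inputs of length $n$, for some polynomial $p$.

A tape cell is a deterministic input/output gadget $H_M$. Its states are the tape
symbols, its inputs are the nonhalting control states, and its outputs are the
pairs $(s',\delta)$ of a control state and a direction $\delta=\pm1$. It has the
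transition $(\sigma,s)\to(\sigma',(s',\delta))$ when $M$, reading $\sigma$ in
control state $s$, writes $\sigma'$, enters $s'$, and moves by $\delta$.

Given an input of length $n$, take $p(n)$ copies of $H_M$ holding the initial
tape. For nonhalting $s'$, wire output $(s',\delta)$ of copy $i$ to input $s'$ of
copy $i+\delta$, if that copy exists. Join all outputs with accepting $s'$ to
form the goal. Start the agent at input $s_0$ of copy $1$. Each transition of the
agent is one step of $M$, so the agent reaches the goal exactly when $M$ accepts.

Finally, replace each copy of $H_M$ with its simulation from
Theorem~\ref{thm:universal}. The wiring of this simulation depends only on $G$
and $M$, and its initial states depend only on one tape symbol. The reduction
therefore runs in logarithmic space.
\end{proof}

\section{One Player}\label{sec:1p}

The one-player results need only small additions. Joining the outputs of one
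input of a fresh copy of $G$ gives a \defn{diode}, a one-way passage that is
always open.

\begin{corollary}
One-player motion planning with $G$ is NL-complete if $G$ is trivial and has an
input, NP-complete if $G$ is bounded and multi-input, and PSPACE-complete if $G$
is unbounded and multi-input.
\end{corollary}

\begin{proof}
A system of trivial gadgets behaves as a fixed directed graph, and diodes realize
every directed graph. So the first problem is directed reachability, which is
NL-complete.

In the bounded case, the length bound in the proof of Theorem~\ref{thm:bounded}
gives containment in NP. For hardness, we reduce from satisfiability of
\textsc{nor} circuits. Use the system from that proof with every copy in state
$0$. For each circuit input, add a loop from the start location through the lines
$w$ of the edges leaving that input and back to the start. The player picks an
assignment by taking some of these loops; repeating a loop has no effect, since
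state $1$ is permanent. Once the agent enters the first gate, it is forced to
evaluate the circuit on that assignment.

The unbounded case follows from Lemma~\ref{lem:pspace} and
Theorem~\ref{thm:main}, since every zero-player instance is a one-player
instance.
\end{proof}

A \defn{one-player simulation} of an arbitrary gadget $H$ is a system, not
necessarily branchless, with a designated location for each location of $H$, that
allows exactly the same sequences of traversals between these locations as $H$
does. We also recover \cite[Corollary~2.13]{ADHL}.

\begin{corollary}
If $G$ is unbounded and multi-input, then every gadget $H$ has a one-player
simulation by copies of $G$.
\end{corollary}

\begin{proof}
Repeat the construction of Lemma~\ref{lem:table} with one column for each
location of $H$ and one route for each transition. Put a diode in front of every
column and every route. The end of the scan following $F_{q,a}.\Yes$ now forks to
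the routes of all transitions from $(q,a)$, and is a dead-end if there are none.
Location $b$ of $H$ is the input of the diode of column $b$, joined to the ends
of all routes that lead to $b$.

Because of the diodes, the agent can reach a fork only from its scan, and can get
back to a location of $H$ only by finishing a route. Everywhere else its moves
are forced. An agent entering at $a$ in encoded state $q$ thus chooses a
transition from $(q,a)$ and carries it out exactly as in Lemma~\ref{lem:table},
or never emerges if there is no such transition.
\end{proof}

\section{Open Problems}

Ani et al.~\cite{ADHL} ask how their classification extends to gadgets with more
states or with shared outputs. Lemma~\ref{lem:table} makes no assumption about
how its flags are built. Hence an arbitrary deterministic input/output gadget
simulates all others if and only if copies of it implement a flag. (For the
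forward direction, complete the flag with any fourth transition and simulate the
result.) Can this property be read off from the transitions of the gadget?

Like the original proof, ours lets wires cross freely, so it does not settle the
planar question raised in \cite{ADHL}. It would be interesting to know which
gadgets in the family implement both a flag and a crossover in the plane.

\end{document}
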